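\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\M{\mathcal M}
\def\B{\mathrm B}
\def\eps{\varepsilon}
\def\lc{\lesssim}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Divergence of Bochner--Riesz means on quantum tori]{Failure of the maximal Bochner--Riesz conjecture on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<2$, Tao conjectured that Bochner--Riesz means of order $\delta>\max\{0,\frac{2d-1}{2p}-\frac d2\}$ converge almost everywhere on $L_p$. We show that the corresponding statement is false on every irrational quantum torus of dimension $d\ge3$. Pointwise convergence there also requires $\delta\ge\frac{3d-4}{3p}-\frac{d-1}2$ and, when $d$ is odd, $\delta\ge\frac{3d-2}{4p}-\frac{3d-1}8$. Below these orders we construct a positive element of $L_p$ whose means are unbounded under every nonzero projection.
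\end{abstract}

\maketitle

\section{Introduction and main result}

Many theorems of classical Fourier analysis have been carried over to noncommutative $L_p$ spaces with their exponents unchanged. In this paper we show that the pointwise convergence of Bochner--Riesz means on quantum tori does not follow the classical prediction.

The Bochner--Riesz means of order $\delta\ge0$ on the usual torus $\T^d$ are
\[
\B^\delta_R f(x)=\sum_{m\in\Z^d}\Big(1-\frac{|m|^2}{R^2}\Big)_+^\delta\widehat f(m)e^{2\pi i m\cdot x},\qquad R>0.
\]
Their norm convergence was settled in the plane by L.~Carleson and P.~Sj\"olin \cite{CS72}. Proofs in higher dimensions have recently been announced by OpenAI (see \cite{Ope26} and the exposition \cite{Wan26}). Pointwise convergence for $1<p<2$ is a different problem. E.~M.~Stein \cite{Ste58} proved it for $\delta>(d-1)(\frac1p-\frac12)$. T.~Tao \cite{Tao98} showed that the maximal operator can be of weak type $(p,p)$ only if $\delta$ is at least
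\[
\sigma_0(p)=\frac{2d-1}{2p}-\frac d2,
\]
and conjectured that there is no other obstruction. The periodic form of this maximal Bochner--Riesz conjecture reads as follows.

\begin{conj}
Let $1<p<2$ and $\delta>\max\{0,\sigma_0(p)\}$. Then $\sup_{R>0}|\B^\delta_Rf|$ is of weak type $(p,p)$, and $\B^\delta_Rf\to f$ almost everywhere for all $f\in L_p(\T^d)$.
\end{conj}

For progress on this conjecture we refer to \cite{Tao02,LW20} and the references therein.

Bochner--Riesz means on quantum tori were introduced by Z.~Chen, Q.~Xu and Z.~Yin \cite{CXY13}. They extended Stein's theorem: the maximal inequality and bilateral almost uniform convergence hold for
\begin{equation}\label{e:CXY}
\delta>(d-1)\Big|\frac1p-\frac12\Big|.
\end{equation}
X.~Lai proved the sharp norm estimates in dimension two \cite{Lai22}. In every dimension he proved the weak type $(1,1)$ estimate and convergence in measure at the critical index $\frac{d-1}2$ \cite{Lai26}. X.~Lai and S.~Liu \cite{LL26} obtained the sharp local smoothing and square function estimates in dimension two. In all these results the exponents are the classical ones. It is therefore natural to expect that for $p<2$ the index \eqref{e:CXY} can be lowered to Tao's. We prove that it cannot when $d\ge3$.

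To state the result, let $d\ge2$ and let $\theta=(\theta_{k,j})$ be a real skew-symmetric $d\times d$ matrix. The quantum torus $\T^d_\theta$ is the von Neumann algebra generated by unitaries $U_1,\dots,U_d$ with
\begin{equation}\label{e:comm}
U_kU_j=e^{2\pi i\theta_{k,j}}U_jU_k
\end{equation}
in the GNS representation of the canonical trace $\tau$. We call $\theta$ \emph{irrational} if at least one of its entries is irrational, and \emph{rational} otherwise. For $f\in L_1(\T^d_\theta)$ put $\widehat f(m)=\tau((U^m)^*f)$, where $U^m=U_1^{m_1}\cdots U_d^{m_d}$, and
\[
\B^\delta_Rf=\sum_{m\in\Z^d}\Big(1-\frac{|m|^2}{R^2}\Big)_+^\delta\widehat f(m)U^m .
\]
Besides $\sigma_0$, two new indices appear:
\[
\sigma_1(p)=\frac{3d-4}{3p}-\frac{d-1}2,\qquad \sigma_2(p)=\frac{3d-2}{4p}-\frac{3d-1}8 .
\]

\begin{theorem}\label{t:main}
Let $\theta$ be irrational, $1<p<2$ and $\delta\ge0$. Assume one of the following:
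\begin{enumerate}[\rm (i).]
\item $d\ge2$ and $\delta<\sigma_0(p)$;
\item $d\ge3$ and $\delta<\sigma_1(p)$;
\item $d\ge3$ is odd and $\delta<\sigma_2(p)$.
\end{enumerate}
Then there is a positive $f\in L_p(\T^d_\theta)$ such that
\[
\sup_{R>0}\|e\,(\B^\delta_Rf)\,e\|_\infty=\infty\quad\text{for every nonzero projection } e\in\T^d_\theta .
\]
\end{theorem}

Case (i) is the quantum form of Tao's example. Cases (ii) and (iii) go beyond it.

\begin{theorem}\label{t:conj}
Let $d\ge3$ and let $\theta$ be irrational. Suppose that
\[
\frac53<p<\frac{6d-8}{3d-3},\qquad\text{or that $d$ is odd and}\qquad \frac{2d}{d+1}<p<\frac{6d-4}{3d-1}.
\]
Then there is $\delta>\max\{0,\sigma_0(p)\}$ for which both the weak type $(p,p)$ maximal inequality and the bilateral almost uniform convergence of $\B^\delta_R$ fail on $L_p(\T^d_\theta)$. They also fail for functions on the usual torus $\T^d$ with values in $L_p(\T^d_\theta)$.
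\end{theorem}

The first interval is nonempty for $d\ge4$, and the second for every odd $d\ge3$. Thus the quantum version of the conjecture is false in every dimension $d\ge3$. For instance, at $p=2-\frac1d$ the conjecture predicts convergence for all $\delta>0$. We obtain divergence for $\delta<\frac1{20}$ when $d=3$, and for $\delta<\frac{d-3}{6(2d-1)}$ when $d\ge4$. On the other hand, rational quantum tori inherit pointwise convergence from the usual torus (Theorem \ref{t:rational}). So if Tao's conjecture is true, the critical index depends on the arithmetic of $\theta$.

We do not determine the exact critical index. Since $\sigma_1(p)=(d-1)(\frac1p-\frac12)-\frac1{3p}$, the sufficient condition \eqref{e:CXY} is within $\frac1{3p}$ of it. Our examples say nothing against the classical conjecture, nor against norm convergence on quantum tori in the classical range, which we do not settle for $d\ge3$.

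Our strategy is to pass to matrices indexed by two finite sets $X,Y\subset\R^d$, on which the means act as Schur multipliers. The link between Fourier and Schur multipliers goes back to \cite{NR11}, and it was used to obtain geometric obstructions in \cite{PST25,Sal26}. The use of the irrationality of $\theta$ to gain access to arbitrary matrix coefficients is due to \'E.~Ricard \cite{Ric16}.

We test the means on the matrix whose entries all equal $1$. We cut the values of $\Phi(\xi,\eta)=|\xi-\eta|^2$ into windows of length $w$ and modulate each window at frequency $\Lambda$. Narrow windows are cheap averages of Bochner--Riesz means. They force divergence as long as $X\times Y$ can be tiled by large rectangles on which $\Phi$ varies by $O(w)$ and $e^{i\Lambda\Phi}$ has essentially rank one. Cubes allow $w=\Lambda^{-1/2}$, and this gives $\sigma_0$.

The new point is that $X$ and $Y$ can be chosen independently, in such a way that the gradients of $\Phi$ along $X$ and along $Y$ are almost perpendicular on all of $X\times Y$. Products of slabs and rods then allow $w=\Lambda^{-2/3}$. This is the scale of a fold singularity \cite{MT85}, but here the fold contains a whole product set. For $\sigma_1$ we take a flat annulus and a band on an ellipsoid. For $\sigma_2$ we take two families of small plates, tilted along the contact structure of the Heisenberg group, and rescale them to fit the sphere. The role of parity is reminiscent of Bourgain's example \cite{Bou91}.

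\subsection*{Outline of the paper}
Section \ref{s:pre} contains preliminaries. Section \ref{s:trans} gives two transference principles, one for irrational and one for rational $\theta$. In Section \ref{s:main} we reduce Theorems \ref{t:main} and \ref{t:conj} to estimates for certain test matrices and to the existence of suitable pairs of sets. These are established in Section \ref{s:matrix} and Section \ref{s:sets}, respectively.

\subsection*{Notation}
We write $A\lc B$ if $A\le CB$, and $A\approx B$ if $A\lc B\lc A$. Constants may depend on $d$, $p$ and $\delta$, but never on the small parameter $\eps$. We put $n=d-1$ and denote by $e_1,e_2,\dots$ the standard basis vectors. The cardinality of $X$ is $\#X$, the integer part of $s$ is $[s]$, and $s_+^0$ means $1$ for $s>0$ and $0$ otherwise. The Euclidean norm of a vector $c$ is $|c|$.

\section{Preliminaries on noncommutative harmonic analysis}\label{s:pre}

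\subsection{Noncommutative $L_p$ spaces and pointwise convergence}
Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$, and let $\|x\|_p=\tau(|x|^p)^{1/p}$ be the norm of $L_p(\M)$ (see \cite{PX03}). The matrix algebra $M_N$ always carries its normalized trace. The unnormalized trace norm of a rectangular matrix is written $\|\cdot\|_{S_1}$.

Following \cite{JX07}, $x_R\to x$ \emph{bilaterally almost uniformly} if for every $\gamma>0$ there is a projection $e$ with $\tau(1-e)<\gamma$ and $\|e(x_R-x)e\|_\infty\to0$. The \emph{weak type $(p,p)$ maximal inequality} asks that for all $f\in L_p$ and $\alpha>0$ there be a projection $e$ with
\[
\sup_{R>0}\|e(\B^\delta_Rf)e\|_\infty\le\alpha,\qquad \tau(1-e)\le C\alpha^{-p}\|f\|_p^p .
\]
For $R$ in a bounded range, $\B^\delta_Rf$ is bounded in $L_\infty$. Hence each of these two properties yields a nonzero projection $e$ with $\sup_{R>0}\|e(\B^\delta_Rf)e\|_\infty<\infty$.

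\subsection{Quantum tori}
The monomials $U^m$ form an orthonormal basis of $L_2(\T^d_\theta)$. A bounded function $\phi$ on $\R^d$ defines the multiplier $\phi(D)U^m=\phi(m)U^m$. By \eqref{e:comm},
\begin{equation}\label{e:comm2}
U_lU^m=e^{2\pi i(\theta m)_l}U^mU_l .
\end{equation}
For $z\in\T^d$, the formula $\alpha_z(U^m)=e^{2\pi i m\cdot z}U^m$ defines a trace preserving automorphism.

The algebra $\T^d_\theta$ is injective \cite{CXY13}. If $\theta_{k,j}$ is irrational, then $U_k$ and $U_j$ generate a II$_1$ factor, so $\T^d_\theta$ is of type II$_1$. By Connes' theorem \cite{Con76}, an injective algebra of type II$_1$ with separable predual is the tensor product of its center with the hyperfinite II$_1$ factor (see \cite[Theorem XVI.1.5]{Tak03}). This factor is an infinite tensor product of copies of $M_N$. Taking a distant copy, we obtain the following fact.

\begin{lemma}\label{l:central}
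Let $\theta$ be irrational, $N\ge1$ and $\gamma>0$. Then $\T^d_\theta$ contains matrix units $(e_{ij})_{i,j\le N}$ with $\sum_ie_{ii}=1$ and $\|[e_{ij},U_l]\|_2\le\gamma$ for all $i,j,l$.
\end{lemma}

\subsection{Radial multipliers as averages of Bochner--Riesz means}
We need a quantitative form of the standard subordination formula.

\begin{lemma}\label{l:subord}
Let $\delta\ge0$ and $k=[\delta]+2$. Let $\mu\in C_c^\infty((0,18))$ satisfy $\|\mu^{(j)}\|_{L_1}\le A\Lambda^j$ for $j=k-1,k$. Then for all $f\in L_1(\T^d_\theta)$, $L>0$ and projections $e$,
\[
\big\|e\,\big(\mu(|D|^2/L^2)f\big)\,e\big\|_\infty\lc A\Lambda^{1+\delta}\sup_{R>0}\|e(\B^\delta_Rf)e\|_\infty .
\]
\end{lemma}

\begin{proof}
Put $\gamma=k-\delta-1\in(0,1]$ and
\[
\nu(v)=\frac{(-1)^k}{\Gamma(\gamma)\Gamma(\delta+1)}\int_0^\infty s^{\gamma-1}\mu^{(k)}(v+s)\,ds .
\]
This function vanishes for $v\ge18$. The beta integral and Taylor's formula give $\mu(u)=\int_0^{18}(v-u)_+^\delta\nu(v)\,dv$ for $u\ge0$. Therefore
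\[
\mu(|D|^2/L^2)f=\int_0^{18}(\B^\delta_{L\sqrt v}f)\,v^\delta\nu(v)\,dv .
\]
Split the integral defining $\nu$ at $s=1/\Lambda$, and integrate by parts once on $s>1/\Lambda$. This gives
\[
\int_0^{18}|\nu|\lc\Lambda^{-\gamma}\|\mu^{(k)}\|_{L_1}+\Lambda^{1-\gamma}\|\mu^{(k-1)}\|_{L_1}\lc A\Lambda^{1+\delta}.\qedhere
\]
\end{proof}

\section{Two transference principles}\label{s:trans}

The first principle places any finite Schur multiplier inside an irrational quantum torus. We need the matrix algebra to be unital and almost central.

\begin{theorem}\label{t:trans}
Let $\theta$ be irrational, $\zeta_1,\dots,\zeta_N\in\R^d$ and $\gamma>0$. Let $\mathcal F$ be a uniformly bounded and equicontinuous family of functions on $\R^d$, and let $E\in M_N$ be the matrix whose entries all equal $1$. For every sufficiently large $L$ there is a unital $*$-homomorphism $\kappa:M_N\to\T^d_\theta$ such that
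\begin{enumerate}[\rm (i).]
\item $\big\|\phi(D/L)\kappa(E)-\kappa\big([\phi(\zeta_i-\zeta_j)]_{i,j}\big)\big\|_2\le\gamma$ for all $\phi\in\mathcal F$;
\item $\|[\kappa(u),U_l]\|_2\le\gamma$ for all unitaries $u\in M_N$ and all $l$.
\end{enumerate}
\end{theorem}

Such a $\kappa$ preserves the trace, since $M_N$ has only one tracial state.

\begin{proof}
Fix matrix units $e_{ij}$ from Lemma \ref{l:central} with $\|[e_{ij},U_l]\|_2\le\gamma/(2N^2)$. For $\rho>0$ let $H_\rho$ be the set of $m\in\Z^d$ such that $\theta m$ is within distance $\rho$ of $\Z^d$. The closure of $\theta\Z^d$ in $\T^d$ is a compact group, so finitely many translates of $H_\rho$ cover $\Z^d$. Hence for each $L$ we can choose $m_i\in H_\rho$ with $|m_i-L\zeta_i|\le C_\rho$, where $C_\rho$ is independent of $L$. Below, $o(1)$ denotes a quantity that tends to $0$ with $\rho$, uniformly in $L$.

By \eqref{e:comm2} and Plancherel's theorem, $\|[U^{m_i},a]\|_2=o(1)$ for each fixed $a\in\T^d_\theta$. Put
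\[
W=\sum_iU^{m_i}e_{ii},\qquad E_{ij}=We_{ij}W^*=U^{m_i}e_{ij}(U^{m_j})^* .
\]
Then $\|W\|_\infty\le N$ and
\[
\|W^*W-1\|_2\le\sum_{i\ne j}\|e_{ii}(U^{m_i})^*U^{m_j}e_{jj}\|_2=o(1).
\]
Since the algebra is finite, $W=V|W|$ with $V$ unitary, and $\|W-V\|_2\le\|W^*W-1\|_2$. Let $\kappa$ map the $(i,j)$ matrix unit of $M_N$ to $Ve_{ij}V^*$. Then $\|Ve_{ij}V^*-E_{ij}\|_2=o(1)$. Moreover $\|[E_{ij},U_l]\|_2\le\gamma/(2N^2)+o(1)$. This gives (ii) when $\rho$ is small.

The Fourier coefficient of $E_{ij}$ at $k+m_i-m_j$ has modulus $|\widehat{e_{ij}}(k)|$. Hence
\begin{multline*}
\|\phi(D/L)E_{ij}-\phi(\zeta_i-\zeta_j)E_{ij}\|_2^2\\
=\sum_{k\in\Z^d}|\widehat{e_{ij}}(k)|^2\Big|\phi\Big(\frac{k+m_i-m_j}L\Big)-\phi(\zeta_i-\zeta_j)\Big|^2 .
\end{multline*}
For fixed $\rho$ this tends to $0$ as $L\to\infty$, uniformly in $\phi\in\mathcal F$. The multipliers are uniformly bounded on $L_2$. So (i) follows by taking first $\rho$ small and then $L$ large.
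\end{proof}

The second principle is not used in the proof of Theorem \ref{t:main}. It shows that irrationality cannot be dropped from Theorem \ref{t:conj} unless Tao's conjecture is false.

\begin{theorem}\label{t:rational}
Let $\theta$ be rational, $1\le p<\infty$ and $\delta>0$. If $\B^\delta_Rg\to g$ almost everywhere for all $g\in L_p(\T^d)$, then $\B^\delta_Rf\to f$ bilaterally almost uniformly for all $f\in L_p(\T^d_\theta)$.
\end{theorem}

\begin{proof}
Choose an integer $Q\ge1$ such that $Q\theta$ has integer entries. An irreducible representation of the twisted group algebra of $(\Z/Q\Z)^d$ provides unitaries $u_j$ that generate some $M_q$ and satisfy \eqref{e:comm} and $u_j^Q=1$. The map $U^m\mapsto e^{2\pi im\cdot z}u^m$ preserves the trace. It identifies $\T^d_\theta$ with a subalgebra of $L_\infty(\T^d;M_q)$, on which $\B^\delta_R$ acts entrywise. By hypothesis,
\[
h_k(z)=\sup_{R\ge k}\tr|\B^\delta_Rf(z)-f(z)|\longrightarrow0\quad\text{almost everywhere}.
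\]
The supremum may be taken over rational $R$. For $G\in L_1(\T^d_\theta)$, Schur's lemma shows that the scalar function $\tr G(z)$ is the average of $U^mG(U^m)^*$ over $m\in\{0,\dots,Q-1\}^d$. Thus the level sets of $h_k$ are projections of $\T^d_\theta$. Take $e=\bigwedge_j\{h_{k_j}\le1/j\}$ with $k_j$ increasing sufficiently fast.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:conj}}\label{s:main}

\subsection{A reduction to pairs of finite sets}
Let $\eps$ run through the reciprocals of large integers. Put $\Phi(\xi,\eta)=|\xi-\eta|^2$.

\begin{definition}\label{d:adm}
Let finite sets $X,Y\subset\R^d$ and positive numbers $\Lambda,w,N,K$ depend on $\eps$, with
\[
\Lambda w=\eps^{-1},\qquad w\le\eps,\qquad K\ge1,\qquad 1\le N\le\eps^{-C}.
\]
We call this family \emph{admissible} if the following conditions hold.
\begin{enumerate}[\rm (A).]
\item $\#X\approx\#Y\approx N$, both sets have diameter at most $\frac12$, and $\frac34\le|\xi-\eta|\le4$ on $X\times Y$.
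\item The matrix $G_t=[e^{i\Lambda t\Phi(\xi,\eta)}]_{\xi\in X,\eta\in Y}$ satisfies
\[
\int_{1/2}^3|G_tc|^2\,dt\lc N|c|^2\qquad(c\in\mathbb C^Y),
\]
and its transpose satisfies the same estimate.
\item $X\times Y$ is a disjoint union of $O(K)$ products $P\times Q$, called tiles, such that for $\xi,\xi'\in P$ and $\eta,\eta'\in Q$,
\[
|\Phi(\xi,\eta)-\Phi(\xi',\eta')|\lc w,\qquad|(\xi-\xi')\cdot(\eta-\eta')|\lc\Lambda^{-1}.
\]
\end{enumerate}
The \emph{gain} of the family is
\[
\Theta(\eps)=\frac{N^{1/p}}{K^{1/2}\,w\Lambda^{1+\delta}} .
\]
\end{definition}

Fix a nonzero $\chi\in C_c^\infty((-1,1))$. For $\pi=(r,t)\in[\frac12,17]\times[1,2]$ define
\[
\mu_\pi(u)=\chi\Big(\frac{u-r}w\Big)e^{i\Lambda tu},\qquad d\pi=w^{-1}dr\,dt .
\]
For small $\eps$ these functions are supported in $(\frac14,18)$. Since $\Lambda\ge1/w$,
\begin{equation}\label{e:muder}
\|\mu_\pi^{(j)}\|_{L_1}\lc_j w\Lambda^j .
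\end{equation}
Our test matrices are indexed by $X\cup Y$:
\[
T_\pi=\big[\mu_\pi(|\zeta-\zeta'|^2)\big]_{\zeta,\zeta'\in X\cup Y}.
\]

\begin{proposition}\label{p:matrix}
For an admissible family, the test matrices satisfy
\begin{gather}
\int\|T_\pi\|_2^2\,d\pi\approx N,\label{e:HS}\\
\Big\|\int T_\pi^*T_\pi\,d\pi\Big\|_\infty+\Big\|\int T_\pi T_\pi^*\,d\pi\Big\|_\infty\lc N,\label{e:frame}\\
\int\|T_\pi\|_1\,d\pi\lc K^{1/2}.\label{e:trace}
\end{gather}
\end{proposition}

\begin{proposition}\label{p:sets}
There are admissible families with the following parameters, where $n=d-1$:
\[
\begin{array}{l|cccc}
 &\Lambda&w&N&K\\ \hline
\text{\rm (i) } d\ge2&\eps^{-2}&\eps&\eps^{-2n-1}&\eps^{-2n}\\
\text{\rm (ii) } d\ge3&\eps^{-3}&\eps^2&\eps^{-3n+1}&\eps^{-3n+2}\\
\text{\rm (iii) } d\ge3\text{ odd}&\eps^{-4}&\eps^3&\eps^{-3n-1}&\eps^{-3n}
\end{array}
\]
\end{proposition}

These propositions are proved in Sections \ref{s:matrix} and \ref{s:sets}. The gains of the three families are, respectively,
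\begin{equation}\label{e:gains}
\eps^{-2(\sigma_0(p)-\delta)},\qquad\eps^{-3(\sigma_1(p)-\delta)},\qquad\eps^{-4(\sigma_2(p)-\delta)} .
\end{equation}

\subsection{Proof of Theorem \ref{t:main}}
By \eqref{e:gains}, under each hypothesis of the theorem we have an admissible family with $\Theta(\eps)\to\infty$. Let $E$ be the matrix indexed by $X\cup Y$ whose entries all equal $1$. It is positive, and $\|E\|_p\approx N^{1-1/p}$.

We construct $f=\sum_{k\ge1}f_k$ by induction. At step $k$ we choose a member $\eps_k$ of the family, whose data carry the subscript $k$ when necessary, and a scale $L_k$. We write
\[
\mathsf M_{k,\pi}=\mu_\pi(|D|^2/L_k^2).
\]
Suppose the steps $j<k$ are complete. The symbols of $\mathsf M_{j,\pi}$ are bounded and supported in a fixed finite subset of $\Z^d$. So $\|\mathsf M_{j,\pi}g\|_2\le A_j\|g\|_p$ with $A_j$ independent of $\pi$. We make three choices in turn.
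\begin{enumerate}[\rm (1).]
\item Choose $0<\rho_k\le2^{-k}$ with $A_j\rho_k\le2^{-k}c_jw_j$ for all $j<k$, where $c_j$ comes from (2) at step $j$.
\item Choose $\eps_k$ with $\rho_k\Theta(\eps_k)\ge k$, and put $c_k=\rho_k/\|E\|_p$.
\item Choose $L_k$ so large that $\|\mathsf M_{k,\pi}(f_1+\dots+f_{k-1})\|_2\le c_kw_k$ for all $\pi$. This is possible because $\mu_\pi$ vanishes near $0$. Also take $L_k$ so large that Theorem \ref{t:trans} applies to the points of $X\cup Y$ and the functions $\mu_\pi(|\cdot|^2)$, with $\gamma=\min\{w_k,1/k\}$. Call the resulting homomorphism $\kappa_k$.
\end{enumerate}
Set $f_k=c_k\kappa_k(E)$. Then $f_k\ge0$ and $\|f_k\|_p=\rho_k$, so $f$ is a positive element of $L_p(\T^d_\theta)$.

Fix $k$ and put $S_\pi=c_k^{-1}\mathsf M_{k,\pi}f$. The three choices give
\begin{equation}\label{e:err}
\|S_\pi-\kappa_k(T_\pi)\|_2\le3w_k .
\end{equation}
The measure $d\pi$ has total mass $O(1/w_k)$. So \eqref{e:trace} and \eqref{e:err} yield
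\begin{equation}\label{e:S1}
\int\|S_\pi\|_1\,d\pi\lc K_k^{1/2}.
\end{equation}

Now let $e\ne0$ be a projection. Let $\widetilde e_k$ be the Haar average of $\kappa_k(u)e\kappa_k(u)^*$ over all unitary matrices $u$. Then $0\le\widetilde e_k\le1$, $\tau(\widetilde e_k)=\tau(e)$, and $\widetilde e_k$ commutes with the range of $\kappa_k$. Approximating $e$ in $L_2$ by a polynomial and using Theorem \ref{t:trans}(ii), we see that
\[
\|e-\widetilde e_k\|_2\to0\qquad(k\to\infty).
\]
The trace factorizes over a matrix subalgebra and its relative commutant. Hence
\[
\|\widetilde e_k\kappa_k(T_\pi)\widetilde e_k\|_2^2=\tau(\widetilde e_k^{\,4})\|T_\pi\|_2^2\ge\tau(e)^4\|T_\pi\|_2^2 .
\]
On the other hand, \eqref{e:frame} gives
\[
\int\Big(\|(e-\widetilde e_k)\kappa_k(T_\pi)\|_2^2+\|\kappa_k(T_\pi)(e-\widetilde e_k)\|_2^2\Big)d\pi\lc N_k\|e-\widetilde e_k\|_2^2 .
\]
Together with \eqref{e:HS} and \eqref{e:err}, these estimates show that
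\[
\Big(\int\|eS_\pi e\|_2^2\,d\pi\Big)^{1/2}\ge N_k^{1/2}\big(c\,\tau(e)^2-C\|e-\widetilde e_k\|_2\big)-C
\]
with constants $c,C>0$ independent of $k$. We have $N_k\to\infty$, since $\Theta(\eps_k)\le N_k^{1/p}$. Thus for large $k$,
\[
\tau(e)^4N_k\lc\int\|eS_\pi e\|_2^2\,d\pi\le\sup_\pi\|eS_\pi e\|_\infty\int\|S_\pi\|_1\,d\pi .
\]
Apply Lemma \ref{l:subord} with \eqref{e:muder} to the first factor, and \eqref{e:S1} to the second. We get
\[
\tau(e)^4N_k\lc c_k^{-1}w_k\Lambda_k^{1+\delta}K_k^{1/2}\sup_{R>0}\|e(\B^\delta_Rf)e\|_\infty .
\]
Since $c_k\approx\rho_kN_k^{1/p-1}$, this says that
\[
\sup_{R>0}\|e(\B^\delta_Rf)e\|_\infty\gtrsim\tau(e)^4\rho_k\Theta(\eps_k)\ge\tau(e)^4k .
\]
Letting $k\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{t:conj}}
We have
\[
\sigma_1(p)-\sigma_0(p)=\frac12-\frac5{6p},\qquad\sigma_2(p)-\sigma_0(p)=\frac{d+1}8-\frac d{4p}.
\]
Also $\sigma_1(p)>0$ for $p<\frac{6d-8}{3d-3}$, and $\sigma_2(p)>0$ for $p<\frac{6d-4}{3d-1}$. So in the stated ranges Theorem \ref{t:main} applies to some $\delta>\max\{0,\sigma_0(p)\}$. As observed in Section \ref{s:pre}, its conclusion excludes both the maximal inequality and the convergence.

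For the operator-valued statement put $F(z)=\alpha_z(f)$, so that $\B^\delta_RF(z)=\alpha_z(\B^\delta_Rf)$. Suppose a projection $e\in L_\infty(\T^d)\overline\otimes\T^d_\theta$ satisfies $\sup_R\|e(\B^\delta_RF)e\|_\infty<\infty$. For almost every $z$, the same bound holds at $z$ for all rational $R$, and then for all $R$ by continuity. Theorem \ref{t:main}, applied to the projection $\alpha_{-z}(e(z))$, gives $e(z)=0$. Thus $e=0$. \qed

\section{Proof of the estimates related to the test matrices}\label{s:matrix}

In this section we prove Proposition \ref{p:matrix}. By (A), the diagonal blocks of $T_\pi$ vanish. Thus
\[
T_\pi=\begin{pmatrix}0&A_\pi\\A_\pi^{\mathsf T}&0\end{pmatrix},\qquad A_\pi=\big[\mu_\pi(\Phi(\xi,\eta))\big]_{\xi\in X,\eta\in Y}.
\]
For small $\eps$, (A) also shows that $A_{(r,t)}=0$ when $r\notin[\frac12,17]$. So we may integrate in $r$ over the whole line. Each entry of $A_\pi$ has squared modulus of integral $\|\chi\|_{L_2}^2$. Dividing by $\#X+\#Y\approx N$ gives \eqref{e:HS}.

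\subsection{Proof of \eqref{e:frame}}
Write $\chi(s)=\int\psi(\sigma)e^{i\sigma s}d\sigma$ with $\psi$ a Schwartz function. Since $\Lambda w=1/\eps$,
\[
A_{(r,t)}=\int\psi(\sigma)e^{-i\sigma r/w}G_{t+\eps\sigma}\,d\sigma .
\]
Plancherel's theorem in $r$ gives
\[
\int|A_\pi c|^2d\pi=2\pi\int|\psi(\sigma)|^2\int_1^2|G_{t+\eps\sigma}c|^2\,dt\,d\sigma ,
\]
where the factor $2\pi$ is the usual constant. For $|\sigma|\le1/(2\eps)$ the inner integral is $O(N|c|^2)$ by (B). For the other $\sigma$ it is trivially $O(N^2|c|^2)$. These $\sigma$ contribute $O(|c|^2)$, because $\psi$ decays rapidly and $N\le\eps^{-C}$. The same argument applies to $A_\pi^{\mathsf T}$. This bounds $\int T_\pi^*T_\pi\,d\pi$. As $T_\pi$ is symmetric, $T_\pi T_\pi^*$ is the entrywise conjugate of $T_\pi^*T_\pi$, and \eqref{e:frame} follows.

\subsection{Proof of \eqref{e:trace}}
Fix a nonempty tile $P\times Q$ and a point $(\xi_0,\eta_0)$ in it. Put $\Phi_0=\Phi(\xi_0,\eta_0)$. We have the identity
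\[
\Phi(\xi,\eta)=\Phi(\xi,\eta_0)+\Phi(\xi_0,\eta)-\Phi_0-2(\xi-\xi_0)\cdot(\eta-\eta_0).
\]
Choose $\xi_1,\dots,\xi_m\in P$ so that the vectors $\xi_l-\xi_0$ form a basis of maximal volume for the span of $P-\xi_0$. By Cramer's rule, $\xi-\xi_0=\sum_{l=1}^ma_l(\xi)(\xi_l-\xi_0)$ with $|a_l|\le1$ on $P$. Put
\begin{gather*}
b_l(\eta)=-2\Lambda(\xi_l-\xi_0)\cdot(\eta-\eta_0)\qquad(1\le l\le m),\\
a_0(\xi)=\frac{\Phi(\xi,\eta_0)-\Phi_0}w,\qquad b_0(\eta)=\frac{\Phi(\xi_0,\eta)-\Phi_0}w .
\end{gather*}
By (C), all the functions $a_l,b_l$ with $0\le l\le m$ are $O(1)$, and
\[
\Phi=\Phi_0+wa_0+wb_0+\Lambda^{-1}\sum_{l=1}^ma_lb_l\qquad\text{on }P\times Q .
\]
Up to unimodular factors that depend only on $\xi$ or only on $\eta$, the entries of $A_\pi$ on the tile are therefore $H(a(\xi),b(\eta))$, where
\[
H(a,b)=\chi\Big(\frac{\Phi_0-r}w+a_0+b_0+\eps\sum_{l=1}^ma_lb_l\Big)\exp\Big(it\sum_{l=1}^ma_lb_l\Big).
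\]
On any fixed box in $\R^{2m+2}$, the derivatives of $H$ are bounded uniformly in $r,t,\eps$. After a smooth cutoff, $H$ has a Fourier series on a larger box whose coefficients have absolute sum $O(1)$. Each exponential in this series gives a rank one matrix with unimodular entries. Hence
\[
\|A_\pi|_{P\times Q}\|_{S_1}\lc(\#P\,\#Q)^{1/2}.
\]
This block vanishes unless $|r-\Phi_0|\lc w$, which is a set of $d\pi$-measure $O(1)$. Summing over the tiles and using the Cauchy--Schwarz inequality, we get
\[
\int\|A_\pi\|_{S_1}d\pi\lc\sum_{P\times Q}(\#P\,\#Q)^{1/2}\lc K^{1/2}(\#X\,\#Y)^{1/2}\approx K^{1/2}N .
\]
Dividing by $\#X+\#Y$ proves \eqref{e:trace}. \qed

\section{Proof of the estimates related to the three pairs of sets}\label{s:sets}

In this section we prove Proposition \ref{p:sets}. The following two lemmas will give conditions (B) and (C), respectively.

\subsection{Orthogonality and tiling}

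\begin{lemma}\label{l:bessel}
Let $\lambda\ge1$. Let the finitely many points $(x_j,s_j)\in\R^n\times\R$ and the set $\Omega\subset\lambda^{-1}\Z^n$ lie in fixed bounded sets. Put
\[
F(y,t)=\sum_jc_je^{i\lambda t(s_j-2x_j\cdot y)},\qquad I=\int_{1/2}^3\sum_{y\in\Omega}|F(y,t)|^2dt .
\]
\begin{enumerate}[\rm (i).]
\item If the points $(x_j,s_j)$ are $\lambda^{-1}$-separated, then $I\lc\lambda^n|c|^2$.
\item Let $n\ge2$, $\lambda=\eps^{-3}$, and let $a,b$ be orthogonal unit vectors. Suppose the $x_j$ are distinct points of $\lambda^{-1}\Z^n$ with $|x_j-a|\le\frac1{100}$, and $s_j=\pm|x_j|^2$ with a sign independent of $j$. If $||y|-1|\le\eps$ and $|y-b|\le\frac1{100}$ on $\Omega$, then $I\lc\eps\lambda^n|c|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega^*=\Omega+[0,\lambda^{-1})^n$. The one-dimensional Sobolev inequality, applied in each variable on each of these cubes, gives
\[
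\sum_{y\in\Omega}|F(y,t)|^2\lc\lambda^n\sum_{\beta\in\{0,1\}^n}\int_{\Omega^*}|\lambda^{-|\beta|}\partial_y^\beta F(y,t)|^2dy .
\]
Apart from a bounded power of $t$, each $\lambda^{-|\beta|}\partial_y^\beta F$ has the same form as $F$, with $c_j$ multiplied by a bounded number. So it suffices to bound $\int_{1/2}^3\int_{\Omega^*}|F|^2dy\,dt$, by $C|c|^2$ in case (i) and by $C\eps|c|^2$ in case (ii).

For (i), use the variables $(ty,t)$ and insert a smooth compactly supported majorant. The resulting Gram matrix has entries $O((1+\lambda|(x_j,s_j)-(x_k,s_k)|)^{-n-2})$. Schur's test finishes the proof.

For (ii), write $y=\rho\omega$ with $\omega\in S^{n-1}$. On $\Omega^*$ we have $|\rho-1|\le2\eps$ and $|\omega-b|\le\frac3{100}$. Fix $\rho$, and insert a smooth majorant in $(t,\omega)$ supported where $\frac14\le t\le4$ and $|\omega-b|\le\frac5{100}$. The $(j,k)$ entry of the Gram matrix has phase
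\[
\lambda(x_j-x_k)\cdot t(z-2\rho\omega),\qquad z=\pm(x_j+x_k).
\]
Here $|z\cdot\omega|\le\frac12$, so $z-2\rho\omega$ is uniformly transversal to the sphere at $\omega$. Thus the differential of $(t,\omega)\mapsto t(z-2\rho\omega)$ has a uniformly bounded inverse. The gradient of the phase therefore has size $\approx\lambda|x_j-x_k|$, and its higher derivatives are $O(\lambda|x_j-x_k|)$. Integration by parts bounds the entry by $C(1+\lambda|x_j-x_k|)^{-n-1}$. By Schur's test, the integral in $(t,\omega)$ is $O(|c|^2)$. Integration in $\rho$ supplies the factor $\eps$.
\end{proof}

\begin{lemma}\label{l:tile}
Let $\mathsf Q,\mathsf Q'\subset\R^n$ be cubes of side $\eps$. Let $\alpha,\beta\in\R^n$ satisfy $|\alpha|,|\beta|\lc1$ and $|\alpha\cdot\beta|\lc\eps|\alpha|$. Then $\mathsf Q\times\mathsf Q'$ is a disjoint union of $O(\eps^{-n})$ products $P\times Q$ such that for $x,x'\in P$ and $y,y'\in Q$,
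\[
|\alpha\cdot(x-x')|+|\beta\cdot(y-y')|\lc\eps^2,\qquad|(x-x')\cdot(y-y')|\lc\eps^3 .
\]
\end{lemma}

\begin{proof}
Suppose first that $\alpha\ne0$, and put $\omega=\alpha/|\alpha|$, so that $|\beta\cdot\omega|\lc\eps$. Cut $\mathsf Q$ into $O(\eps^{-1})$ slabs of thickness $\eps^2$ perpendicular to $\omega$. Cut $\mathsf Q'$ into $O(\eps^{-(n-1)})$ rods parallel to $\omega$ with cross-section of side $\eps^2$. In a product of a slab and a rod,
\[
|\omega\cdot(x-x')|\le\eps^2,\qquad|x-x'|\lc\eps,\qquad y-y'=s\omega+O(\eps^2)
\]
with $|s|\lc\eps$. Both estimates follow. We use the lemma only for $n\ge2$, where for $\alpha=0$ the same proof works with any unit vector $\omega\perp\beta$.
\end{proof}

\subsection{Two parallel slabs}
Let $\Lambda=\eps^{-2}$, $w=\eps$, and
\[
X=\Lambda^{-1}\Z^d\cap\big([0,\tfrac1{4\sqrt n}]^n\times[0,\eps]\big),\qquad Y=X+e_d .
\]
Condition (A) holds with $N=\eps^{-2n-1}$. For $\xi=(x,u)$ and $\eta=(y,1+v)$,
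\[
\Phi=|x-y|^2+(1+v-u)^2 .
\]
For fixed $v$, the points $(x,|x|^2+(1+v-u)^2)$ are $\Lambda^{-1}$-separated. Apply Lemma \ref{l:bessel}(i) and sum over the $O(\eps^{-1})$ values of $v$. This gives (B) for the transpose of $G_t$, and the other estimate is symmetric. For (C), cut both sets into $O(\eps^{-n})$ pieces of diameter $O(\eps)$ and take all products. This proves Proposition \ref{p:sets}(i).

\subsection{An annulus and a band on an ellipsoid}
Let $n\ge2$, $\Lambda=\eps^{-3}$ and $w=\eps^2$. For $j=1,2$ put
\[
\Omega_j=\big\{x\in\Lambda^{-1}\Z^n:\ ||x|-1|\le\eps,\ |x-e_j|\le\tfrac1{100}\big\},
\]
and define
\[
X=\{(x,0):x\in\Omega_1\},\qquad Y=\big\{\big(y,\sqrt{4-2|y|^2}\big):y\in\Omega_2\big\}.
\]
Condition (A) holds with $N=\eps\Lambda^n=\eps^{-3n+1}$. The ellipsoid is chosen so that
\[
\Phi=4+|x|^2-2x\cdot y-|y|^2 .
\]
Both estimates in (B) are thus instances of Lemma \ref{l:bessel}(ii), one for each sign.

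To prove (C), cover each $\Omega_j$ by $O(\eps^{-(n-1)})$ disjoint cubes of side $\eps$ that meet it. For a pair of such cubes, choose points $x_0\in\Omega_1$ and $y_0\in\Omega_2$ in them. On their product,
\[
\Phi=\text{const}+\alpha\cdot x+\beta\cdot y+O(\eps^2),\qquad\alpha=2(x_0-y_0),\quad\beta=-2(x_0+y_0).
\]
We have $|\alpha|\approx1$ and
\[
\alpha\cdot\beta=-4(|x_0|^2-|y_0|^2)=O(\eps).
\]
So Lemma \ref{l:tile} applies. On each of its products, $\Phi$ varies by $O(\eps^2)$. Since $X$ lies in a coordinate hyperplane,
\[
(\xi-\xi')\cdot(\eta-\eta')=(x-x')\cdot(y-y')=O(\eps^3).
\]
The total number of tiles is $O(\eps^{-2(n-1)}\eps^{-n})=O(\eps^{-3n+2})$. This proves Proposition \ref{p:sets}(ii).

\subsection{Two families of tilted plates}
Let $n$ be even, and fix an orthogonal matrix $J$ on $\R^n$ with $J^2=-I$. Put
\[
\lambda=\eps^{-3},\qquad\Lambda=\eps^{-4},\qquad w=\eps^3 .
\]
For $x\in[0,1)^n$, let $\bar x\in\eps\Z^n$ be the point with $x\in\bar x+[0,\eps)^n$. Define subsets of $\lambda^{-1}\Z^{n+1}$ by
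\begin{align*}
X_0&=\big\{(x,u):x\in[0,1)^n,\ |u-(\bar x-J\bar x)\cdot(x-\bar x)|\le\eps^2\big\},\\
Y_0&=\big\{(y,v):y\in[0,1)^n,\ |v+(\bar y+J\bar y)\cdot(y-\bar y)|\le\eps^2\big\}.
\end{align*}
Each set consists of one tilted plate over every cube of side $\eps$. Over each lattice point $x$ or $y$ there are $\approx\eps^{-1}$ points, and $|u|,|v|\lc\eps$. We rescale and put
\[
X=\{(\eps^{1/2}x,\eps u):(x,u)\in X_0\},\qquad Y=\{(\eps^{1/2}y,1+\eps v):(y,v)\in Y_0\}.
\]
Condition (A) holds with $N=\eps^{-1}\lambda^n=\eps^{-3n-1}$, and
\begin{equation}\label{e:plates}
\Phi=1+\eps\varphi+\eps^2(u-v)^2,\qquad\varphi=|x-y|^2+2(v-u).
\end{equation}

We first check (B). By \eqref{e:plates},
\[
e^{i\Lambda t\Phi}=e^{i\Lambda t}\,e^{i\lambda t\varphi}\,e^{it(u/\eps-v/\eps)^2}.
\]
The last factor is an absolutely convergent power series in the bounded variables $t$, $u/\eps$ and $v/\eps$. By the triangle inequality it suffices to treat the matrix $[e^{i\lambda t\varphi}]$. The points $(x,|x|^2-2u)$ with $(x,u)\in X_0$ are $\lambda^{-1}$-separated. So are the points $(y,|y|^2+2v)$ with $(y,v)\in Y_0$. Lemma \ref{l:bessel}(i) gives both estimates with the constant $C\lambda^n\eps^{-1}=CN$, where the factor $\eps^{-1}$ counts the values of $v$ over each $y$, or of $u$ over each $x$.

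For (C), fix two cubes, say $\bar x=a$ and $\bar y=b$. On the corresponding pair of plates,
\begin{align*}
|x-y|^2&=|a-b|^2+2(a-b)\cdot(x-a)-2(a-b)\cdot(y-b)+O(\eps^2),\\
2(v-u)&=-2(a-Ja)\cdot(x-a)-2(b+Jb)\cdot(y-b)+O(\eps^2).
\end{align*}
Adding these and putting $\alpha=2(Ja-b)$, so that $J\alpha=-2(a+Jb)$, we obtain
\[
\varphi=|a-b|^2+\alpha\cdot(x-a)+J\alpha\cdot(y-b)+O(\eps^2).
\]
The two gradients $\alpha$ and $J\alpha$ are perpendicular for every pair $(a,b)$. Apply Lemma \ref{l:tile} with $\beta=J\alpha$, and take as tiles the parts of $X\times Y$ lying over its products. On a tile, $\varphi$ varies by $O(\eps^2)$. So $\Phi$ varies by $O(\eps^3)$, by \eqref{e:plates}. Moreover
\[
(\xi-\xi')\cdot(\eta-\eta')=\eps(x-x')\cdot(y-y')+\eps^2(u-u')(v-v')=O(\eps^4).
\]
The total number of tiles is $O(\eps^{-2n}\eps^{-n})=O(\eps^{-3n})$. This proves Proposition \ref{p:sets}(iii). \qed

\begin{thebibliography}{99}

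\bibitem{Bou91} J.~Bourgain, \emph{$L^p$-estimates for oscillatory integrals in several variables}, Geom. Funct. Anal. \textbf{1} (1991), 321--374.

\bibitem{CS72} L.~Carleson and P.~Sj\"olin, \emph{Oscillatory integrals and a multiplier problem for the disc}, Studia Math. \textbf{44} (1972), 287--299.

\bibitem{CXY13} Z.~Chen, Q.~Xu and Z.~Yin, \emph{Harmonic analysis on quantum tori}, Comm. Math. Phys. \textbf{322} (2013), 755--805.

\bibitem{Con76} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{JX07} M.~Junge and Q.~Xu, \emph{Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. \textbf{20} (2007), 385--439.

\bibitem{Lai22} X.~Lai, \emph{Sharp estimates of noncommutative Bochner--Riesz means on two-dimensional quantum tori}, Comm. Math. Phys. \textbf{390} (2022), 193--230.

\bibitem{Lai26} X.~Lai, \emph{Weak type $(1,1)$ boundedness of Bochner--Riesz means at the critical index on quantum tori}, arXiv:2610.03107.

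\bibitem{LL26} X.~Lai and S.~Liu, \emph{Two-dimensional local smoothing in noncommutative spaces and its applications}, arXiv:2611.30520.

\bibitem{LW20} X.~Li and S.~Wu, \emph{New estimates of the maximal Bochner--Riesz operator in the plane}, Math. Ann. \textbf{378} (2020), 873--890.

\bibitem{MT85} R.~B.~Melrose and M.~E.~Taylor, \emph{Near peak scattering and the corrected Kirchhoff approximation for a convex obstacle}, Adv. Math. \textbf{55} (1985), 242--315.

\bibitem{NR11} S.~Neuwirth and \'E.~Ricard, \emph{Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group}, Canad. J. Math. \textbf{63} (2011), 1161--1187.

\bibitem{Ope26} OpenAI, \emph{Bochner--Riesz multipliers in three dimensions}, preprint, 2026, github.com/openai/math.

\bibitem{PST25} J.~Parcet, M.~de la Salle and E.~Tablate, \emph{The local geometry of idempotent Schur multipliers}, Forum Math. Pi \textbf{13} (2025).

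\bibitem{PX03} G.~Pisier and Q.~Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, 2003, 1459--1517.

\bibitem{Ric16} \'E.~Ricard, \emph{$L_p$-multipliers on quantum tori}, J. Funct. Anal. \textbf{270} (2016), 4604--4613.

\bibitem{Sal26} M.~de la Salle, \emph{Kakeya conjecture and high-rank lattice von Neumann algebras}, arXiv:2602.14623.

\bibitem{Ste58} E.~M.~Stein, \emph{Localization and summability of multiple Fourier series}, Acta Math. \textbf{100} (1958), 93--147.

\bibitem{Tak03} M.~Takesaki, \emph{Theory of operator algebras III}, Springer, 2003.

\bibitem{Tao98} T.~Tao, \emph{The weak-type endpoint Bochner--Riesz conjecture and related topics}, Indiana Univ. Math. J. \textbf{47} (1998), 1097--1124.

\bibitem{Tao02} T.~Tao, \emph{On the maximal Bochner--Riesz conjecture in the plane for $p<2$}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1947--1959.

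\bibitem{Wan26} X.~Wang, \emph{OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective}, arXiv:2611.30274.

\end{thebibliography}

\end{document}
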